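\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\Sym{{\bf Sym}}
\def\FQSym{{\bf FQSym}}
\def\WQSym{{\bf WQSym}}
\def\F{{\bf F}}
\def\M{{\bf M}}
\def\SG{{\mathfrak S}}
\def\Des{\operatorname{Des}}
\def\D{\operatorname{D}}
\def\GDes{\operatorname{GDes}}
\def\GC{\operatorname{GC}}
\def\WC{\operatorname{WC}}
\def\pack{\operatorname{pack}}

\title[Flagged words and Tevlin's bases]
{Flagged words and the expansion of\\ noncommutative ribbon functions\\
on Tevlin's bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative symmetric functions, permutation statistics,
packed words, Lehmer code}

\begin{document}

\begin{abstract}
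We give a short proof of the theorem of Hivert, Novelli, Tevlin and Thibon
which expands ribbons on the noncommutative fundamental and monomial bases in
terms of permutations and packed words. One induction, resting on Pascal's
rule, shows that the monomial coefficients count words bounded by a flag.
These words are insertion codes for both families of objects.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF1} has a
basis of ribbons $R_I$, which play the part of Schur functions. Tevlin
\cite{Tev} equipped it with a monomial basis $\Psi_I$ and a fundamental basis
$L_I$. Their definition involves signs and denominators, yet he conjectured
that ribbons have nonnegative integer coefficients on both. Hivert, Novelli,
Tevlin and Thibon \cite[Theorems 5.1 and 6.4]{HNTT} settled the question with
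the formulas
\begin{equation}\label{main}
R_I=\sum_{\D(\sigma^{-1})=I}L_{\GC(\sigma)}=\sum_{\D(u)=I}\Psi_{\WC(u)},
\end{equation}
where $\sigma$ runs over permutations and $u$ over packed words.

Their proof builds quotients of the algebras $\FQSym$ and $\WQSym$, computes
the structure constants, and matches them with Tevlin's product rules for
$L_IL_J$ and $\Psi_I\Psi_J$, which require a separate calculation. Later work
refines the coefficients. Starting from the quotient of $\WQSym$, Novelli,
Thibon and Williams \cite{NTW} obtain $q$-analogs and closed formulas. A
Hall--Littlewood version of the second expansion is given in \cite{Tev11}, and
the corresponding basis is studied by Grassmann algebra methods in \cite{NTT}.
Nunge \cite{Nun} connects $\GC$ with the statistics of \cite{NTW} by a chain of
bijections through weighted paths.

The aim of this note is to derive (\ref{main}) directly from the definitions.
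We first compute the coefficient of $\Psi_J$ in $R_I$ from Newton's recursion,
as a number of words. We then avoid any computation with the $L_J$: on the
basis $\Psi_J$, the first formula only asks for the permutations whose descent
values lie \emph{inside} a given set, and these are built by independent
choices, recorded by the same words. Neither the larger algebras nor the rules
for $L_IL_J$ and $\Psi_I\Psi_J$ are needed. The proof of (\ref{main}) occupies
Sections \ref{secflag} to \ref{secpw}. Section \ref{secquot} recovers the
quotients and the product rules as consequences.

\medskip
{\footnotesize{\it Notations.} The ground field has characteristic zero. A
composition $I=(i_1,\dots,i_r)\vDash n$ has length $l(I)=r$ and descent set
$\Des(I)=\{i_1,i_1+i_2,\dots,i_1+\dots+i_{r-1}\}$. We write $I\preceq J$ if
$I$ and $J$ have the same sum and $\Des(I)\subseteq\Des(J)$. Letters are
positive integers, $|w|$ is the length of the word $w$, and $k^a$ is the word
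made of $a$ letters $k$. The composition $\D(w)\vDash|w|$ has descent set
$\{p\mid w_p>w_{p+1}\}$.\par}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{Ribbons and power sums}

The algebra $\Sym$ is freely generated by $S_1,S_2,\dots$. Put $S_0=1$ and
$S^I=S_{i_1}\cdots S_{i_r}$. The ribbons and the power sums of the first kind
are defined \cite{NCSF1} by
\begin{equation}\label{defs}
S^I=\sum_{H\preceq I}R_H,
\qquad\qquad
nS_n=\sum_{a=1}^{n}S_{n-a}\Psi_a .
\end{equation}

\subsection{Tevlin's bases}

The quasideterminantal definition of $\Psi_J$ in \cite{Tev,HNTT} reads, in its
recursive form, $\Psi_\emptyset=1$ and
\begin{equation}\label{defPsi}
r\,\Psi_{(j_1,\dots,j_r)}
=\sum_{s=1}^{r}(-1)^{s-1}\,\Psi_{j_1+\dots+j_s}\,\Psi_{(j_{s+1},\dots,j_r)} .
\end{equation}
The fundamental basis is
\begin{equation}\label{defL}
L_I=\sum_{J\succeq I}\Psi_J .
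\end{equation}
Let $a,r\ge1$. As in \cite{Tev}, add the relations (\ref{defPsi}) for
$(a,j_1,\dots,j_r)$ and $(a+j_1,j_2,\dots,j_r)$. On the right, all terms but
one cancel, so that
\begin{equation}\label{pieri}
\Psi_a\Psi_{(j_1,\dots,j_r)}
=(r+1)\,\Psi_{(a,j_1,\dots,j_r)}+r\,\Psi_{(a+j_1,j_2,\dots,j_r)} .
\end{equation}

\subsection{The two statistics}

If $\pi$ is a word with distinct letters, $\GDes(\pi)$ is the set of its
letters which are immediately followed by a smaller one. For $\sigma\in\SG_n$,
the \emph{G-composition} $\GC(\sigma)\vDash n$ has descent set
$\{x-1\mid x\in\GDes(\sigma)\}$. Note also that $p$ is a descent of
$\sigma^{-1}$ iff $p+1$ stands to the left of $p$ in $\sigma$.

Renaming the distinct letters of a word $u$ as $1,2,\dots$ in increasing order
gives a word $\pack(u)$, and $u$ is \emph{packed} if $u=\pack(u)$. The
\emph{W-composition} $\WC(u)\vDash|u|$ has for descents the positions $p<|u|$
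such that the letter $u_p$ does not occur further to the right.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A change of bases counted by flagged words}\label{secflag}

The \emph{flag} of $J=(j_1,\dots,j_r)$ is the word
$b(J)=r^{j_1}(r-1)^{j_2}\cdots1^{j_r}$. For instance, $b(2,1,3)=332111$. Its
$p$th letter is
\begin{equation}\label{bp}
b_p=1+\#\{d\in\Des(J)\mid d\ge p\}.
\end{equation}
Thus the flags are the empty word and the words which decrease by steps of $0$
or $1$ and end with $1$. A suffix of a flag is a flag. Put
$\Psi[b(J)]=\Psi_J$, and $\Psi[b]=0$ if the word $b$ is not a flag. Equation
(\ref{pieri}) becomes
\begin{equation}\label{pieri2}
\Psi_a\,\Psi[c]=\sum_{k\ge1}k\,\Psi[k^ac].
\end{equation}
This holds for every word $c$: it says $\Psi_a=\Psi[1^a]$ if $c$ is empty, and
$0=0$ if $c$ is not a flag.

For words of equal length, write $w\le b$ if $w_p\le b_p$ for all $p$. Let
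$h(b)$ be the number of nondecreasing words $w\le b$, so that $h(b)=1$ if $b$
is empty. If $b$ is nonincreasing, of length $n$, with last letter $k$, the
only constraint on such a word is $w_n\le k$, whence
\begin{equation}\label{hb}
h(b)=\binom{n+k-1}{k-1}.
\end{equation}

\begin{lemma}\label{key}
For every $n\ge0$ and every word $c$,
\begin{equation}
S_n\,\Psi[c]=\sum_{|b|=n}h(b)\,\Psi[bc].
\end{equation}
\end{lemma}

\Proof
This is trivial for $n=0$. For $n\ge1$, Equations (\ref{defs}) and
(\ref{pieri2}) and induction on $n$ give
\begin{equation}
nS_n\,\Psi[c]=\sum_{a=1}^n\ \sum_{k\ge1}\ \sum_{|b'|=n-a}
k\,h(b')\,\Psi[b'k^ac].
\end{equation}
Fix a flag $bc$ with $|b|=n$, and suppose that $b$ ends with exactly $m\ge1$
letters $k$. The terms with $b'k^a=b$ correspond to $a=1,\dots,m$. If $a<m$,
then $b'$ ends with $k$. If $a=m$, then $b'$ ends with $k+1$ or is empty, and
$h(b')=\binom{n-m+k}{k}$ either way. By Pascal's rule, applied $m-1$ times,
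the coefficients of these terms add up to
\begin{equation}
k\left[\binom{n-m+k}{k}+\sum_{a=1}^{m-1}\binom{n-a+k-1}{k-1}\right]
=k\binom{n+k-1}{k}=n\,h(b).
\end{equation}
It remains to divide by $n$.
\qed

\begin{proposition}\label{flag}
For $I,J\vDash n$, let $K_{IJ}$ be the number of words $w\le b(J)$ such that
$\D(w)=I$. Then
\begin{equation}
R_I=\sum_{J\vDash n}K_{IJ}\,\Psi_J .
\end{equation}
\end{proposition}

\Proof
Multiply $1=\Psi_\emptyset$ on the left by $S_{i_r},\dots,S_{i_1}$ in turn.
By Lemma \ref{key},
\begin{equation}\label{SPsi}
S^I=\sum_{|b|=n}h(b^{(1)})\cdots h(b^{(r)})\,\Psi[b],
\end{equation}
where $b=b^{(1)}\cdots b^{(r)}$ is cut into factors of lengths
$i_1,\dots,i_r$. The product counts the words $w\le b$ with
$\D(w)\preceq I$. Hence
$\sum_{H\preceq I}R_H=\sum_{H\preceq I}\sum_JK_{HJ}\Psi_J$ for all $I$, and
the result follows by induction on $l(I)$.
\qed

\medskip
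In particular, the $\Psi_J$ span each homogeneous component of $\Sym$, so that
they do form a basis. By triangularity, so do the $L_J$.

\begin{note}
{\rm
The product of binomial coefficients in (\ref{SPsi}) is known, with a
$q$-analog, from \cite{NTW}. That paper takes the results of \cite{HNTT} as
its starting point, in place of the definition of $\Psi_J$. Lemma \ref{key} is
what allows the argument to run in the other direction.
}
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flagged words as codes of permutations}\label{secperm}

\begin{lemma}\label{codeperm}
Let $J\vDash n$. There is a bijection $\sigma\mapsto w$ from the permutations
with $\GC(\sigma)\preceq J$ to the words $w\le b(J)$, such that
$\D(\sigma^{-1})=\D(w)$.
\end{lemma}

\Proof
Put $b=b(J)$ and $T=\{d+1\mid d\in\Des(J)\}$. The condition on $\sigma$ is
$\GDes(\sigma)\subseteq T$. Build $\sigma$ from the empty word by inserting
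$n,n-1,\dots,1$ in this order. Each new letter is the smallest so far, so that
its only effect on $\GDes$ is to adjoin its left neighbor, if it has one.
The condition therefore holds iff each letter is inserted either at the front
or just after a letter of $T$. Call these places \emph{slots}.

By (\ref{bp}), there are $b_p$ slots when $p$ is inserted, whatever the
previous choices. Number them from left to right, and let $w_p$ be the one
which receives $p$. This defines a bijection onto the words $w\le b$. Just
after $p+1$ has been inserted, the slots on its left are those numbered
$1,\dots,w_{p+1}$. So $p$ lands on the right of $p+1$ iff $w_p>w_{p+1}$.
\qed

\medskip
By (\ref{defL}), the coefficient of $\Psi_J$ in
$\sum_{\D(\sigma^{-1})=I}L_{\GC(\sigma)}$ is the number of permutations with
$\D(\sigma^{-1})=I$ and $\GC(\sigma)\preceq J$. By Lemma \ref{codeperm}, this
is $K_{IJ}$. Comparing with Proposition \ref{flag}, we obtain the main theorem.

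\begin{theorem}[{\cite[Theorem 5.1]{HNTT}}]\label{thL}
For every $I\vDash n$,
\begin{equation}
R_I=\sum_{J\vDash n}G_{IJ}L_J,
\qquad
G_{IJ}=\#\{\sigma\in\SG_n\mid \D(\sigma^{-1})=I,\ \GC(\sigma)=J\}.
\end{equation}
\end{theorem}

\begin{example}
{\rm
Take $J=(2,1,1)$, so that $b(J)=3321$ and $T=\{3,4\}$. With dots for the
slots, the word $w=2311$, read from the right, gives
\begin{equation}
{\bullet}\ \to\ {\bullet}4{\bullet}\ \to\ {\bullet}3{\bullet}4{\bullet}
\ \to\ {\bullet}3{\bullet}4{\bullet}2\ \to\ 3142=\sigma,
\end{equation}
and $\D(\sigma^{-1})=\D(2413)=(2,2)=\D(w)$.
}
\end{example}

\begin{note}
{\rm
For $J=(1,\dots,1)$, the numbers $w_p-1$ form the Lehmer code of
$\sigma^{-1}$. The enumeration of permutations with descent values in a given
set is classical, as is the use of insertion for such counts: see \cite{HR},
and \cite{ES} for the equivalent problem on excedances. What matters here is
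that numbering the slots from left to right also keeps track of
$\D(\sigma^{-1})$. A similar observation is made in \cite{Nun} for the
Fran\c con--Viennot encoding.
}
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flagged words as codes of packed words}\label{secpw}

\begin{lemma}\label{codepw}
Let $J\vDash n$. There is a bijection $u\mapsto w$ from the packed words with
$\WC(u)=J$ to the words $w\le b(J)$, such that $\D(u)=\D(w)$.
\end{lemma}

\Proof
Put $b=b(J)$. By (\ref{bp}), $\WC(u)=J$ iff each suffix $u_p\cdots u_n$ has
exactly $b_p$ distinct letters. Let $w_p$ be the rank of $u_p$ among them, in
increasing order; thus $w_n=b_n=1$. For $p<n$, once $\pack(u_{p+1}\cdots u_n)$
is known, there is exactly one choice of $\pack(u_p\cdots u_n)$ for each
$w_p\in[1,b_p]$. Indeed, if $b_p=b_{p+1}$, then $u_p$ repeats one of the $b_p$
letters already present, and if $b_p=b_{p+1}+1$, it falls into one of the
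$b_p$ intervals which they delimit. So $u\mapsto w$ is a bijection.

Finally, $w_p-1$ and $w_{p+1}-1$ count the elements of the same set
$\{u_{p+1},\dots,u_n\}$ which are smaller than $u_p$ and than $u_{p+1}$,
respectively. As this set contains $u_{p+1}$, we have $w_p>w_{p+1}$ iff
$u_p>u_{p+1}$.
\qed

\medskip
Proposition \ref{flag} now gives the second half of (\ref{main}).

\begin{theorem}[{\cite[Theorem 6.4]{HNTT}}]\label{thPsi}
The coefficient $K_{IJ}$ of $\Psi_J$ in $R_I$ is the number of packed words
$u$ such that $\D(u)=I$ and $\WC(u)=J$.
\end{theorem}

\begin{note}
{\rm
The number $w_p-1$ counts the special inversions of $u$, in the sense of
\cite{NTW}, which start at position $p$. The idea of refining special
inversions into a code is in the appendix of \cite{NTT}, and no novelty is
claimed for Lemma \ref{codepw} or for the resulting description of these
packed words by flags.
}
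\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quotients of $\FQSym$ and $\WQSym$ recovered}\label{secquot}

The proof of (\ref{main}) is complete. We now check that nothing has been lost
on the way, by deducing Theorems 4.1 and 6.1 of \cite{HNTT} together with
Tevlin's product rules.

The algebra $\FQSym$ has a basis $\F_\sigma$ indexed by permutations. For
$\sigma\in\SG_m$, the product $\F_\sigma\F_\tau$ is the sum of the $\F_\mu$
over all shuffles $\mu$ of $\sigma$ and $\tau[m]$, where $\tau[m]$ is $\tau$
with $m$ added to each letter. The algebra $\WQSym$ has a basis $\M_u$ indexed
by packed words, and $\M_u\M_v$ is the sum of the $\M_{u'v'}$ over packed words
$u'v'$ with $\pack(u')=u$ and $\pack(v')=v$. It is standard (see \cite{NCSF6}
and \cite[Section 2]{NTW}) that both contain $\Sym$ as a subalgebra, through
\begin{equation}\label{emb}
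R_I=\sum_{\D(\sigma^{-1})=I}\F_\sigma
\qquad\text{and}\qquad
R_I=\sum_{\D(u)=I}\M_u .
\end{equation}

\begin{theorem}[\cite{HNTT,Tev}]
The linear maps $\F_\sigma\mapsto L_{\GC(\sigma)}$ and
$\M_u\mapsto\Psi_{\WC(u)}$ are algebra morphisms onto $\Sym$. Moreover, let
$I\vDash m$ and $J\vDash n$, with $m,n\ge1$, and put
\begin{equation}
Y=m+\Des(J),\quad X=\Des(I)\cup[m,m+n-1],\quad X'=\Des(I)\cup\{m\}\cup Y.
\end{equation}
Then, summing over $K\vDash m+n$,
\begin{align}
L_IL_J&=\sum_{Y\subseteq\Des(K)\subseteq X}
\binom{m+l(J)-l(I)}{l(K)-l(I)}L_K,\label{prodL}\\
\Psi_I\Psi_J&=\sum_{Y\subseteq\Des(K)\subseteq X'}
\binom{l(K)}{l(I)}\Psi_K.\label{prodPsi}
\end{align}
\end{theorem}

\Proof
Let $\phi$ be either map. By (\ref{main}) and (\ref{emb}), it is the identity
on $\Sym$. We show below that $\phi$ sends a product of two basis elements with
statistics $I$ and $J$ to the right-hand side of (\ref{prodL}) or
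(\ref{prodPsi}), which depends only on $I$ and $J$. The kernel of $\phi$, being
spanned by differences of basis elements with equal statistics, is then a
two-sided ideal. Since it contains $x-\phi(x)$ for all $x$, we get
$\phi(xy)=\phi(\phi(x)\phi(y))=\phi(x)\phi(y)$, and all assertions follow.

Let $\GC(\sigma)=I$ and $\GC(\tau)=J$. Given $H\vDash m+n$, we count the
shuffles $\mu$ with $\GC(\mu)\preceq H$, that is, with
$\GDes(\mu)\subseteq T=1+\Des(H)$. As $\GDes(\mu)$ contains $\GDes(\tau[m])$,
there are none unless $Y\subseteq\Des(H)$. Assume this inclusion, and put
\begin{equation}
s=\#(\Des(H)\cap[m,m+n-1]),\qquad e=\#(\Des(I)\setminus\Des(H)).
\end{equation}
Such a shuffle is obtained by cutting $\sigma$ into $s+1$ possibly empty
factors and placing them in the $s+1$ slots of $\tau[m]$. The only constraint
is that there be a cut just after each of the $e$ letters of
$\GDes(\sigma)\setminus T$. The other $s-e$ cuts form an arbitrary multiset on
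$m+1$ places, which gives $\binom{m+s-e}{m}$ shuffles (none if $s<e$). With
$N=m+l(J)-l(I)$ and $Z=(\Des(H)\cap X)\setminus Y$, we have $m+s-e=N+\#Z$. By
Vandermonde's identity,
\begin{equation}
\binom{N+\#Z}{m}=\sum_{E\subseteq Z}\binom{N}{m-\#E}
=\sum_{\substack{K\preceq H\\ Y\subseteq\Des(K)\subseteq X}}
\binom{N}{l(K)-l(I)},
\end{equation}
where $\Des(K)=Y\cup E$, so that $l(K)=l(J)+\#E$. The last sum is empty if
$Y\not\subseteq\Des(H)$, so it gives the count for every $H$. By M\"obius
inversion, $\phi(\F_\sigma\F_\tau)$ is the right-hand side of (\ref{prodL}).

For packed words, we count as in \cite{HNTT}. Let $\WC(u)=I$ and $\WC(v)=J$.
A term $u'v'$ of $\M_u\M_v$ amounts to the sets $A$ and $B$ of letters of $u'$
and $v'$, of sizes $l(I)$ and $l(J)$, whose union is an interval $[1,k]$. The
last occurrences in $u'v'$ are those of $v'$, together with those of $u'$ whose
letter is not in $B$. Hence $K=\WC(u'v')$ satisfies
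$Y\subseteq\Des(K)\subseteq X'$ and $l(K)=k$. Given such a $K$, choose any
$l(I)$-subset $A$ of $[1,l(K)]$. The positions in $\Des(K)\setminus Y$ carry
$l(K)-l(J)$ distinct letters of $A$, and the one valid choice for $B$ is their
complement in $[1,l(K)]$. So $\phi(\M_u\M_v)$ is the right-hand side of
(\ref{prodPsi}).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}

The columns below are indexed by the five words $w\le4321$ with $\D(w)=(2,2)$.
When $w\le b(J)$, the entry in row $J$ shows the permutation (top) and the
packed word (bottom) encoded by $w$. The rows $J=(4)$ and $J=(1,3)$ are empty.

\begin{equation}
\begin{array}{|c|c||c|c|c|c|c|}
\hline
J & b(J) & 1211 & 2211 & 1311 & 2311 & 3311\\
\hline\hline
31   & 2221 & 1342 & 3412 &      &      &     \\
     &      & 1212 & 2212 &      &      &     \\ \hline
22   & 2211 & 1324 & 3124 &      &      &     \\
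     &      & 1211 & 2211 &      &      &     \\ \hline
211  & 3321 & 1324 & 3124 & 1342 & 3142 & 3412\\
     &      & 1213 & 2213 & 1312 & 2312 & 3312\\ \hline
121  & 3221 & 1342 & 3412 &      &      &     \\
     &      & 1323 & 2313 &      &      &     \\ \hline
112  & 3211 & 1324 & 3124 &      &      &     \\
     &      & 1322 & 2311 &      &      &     \\ \hline
1111 & 4321 & 1324 & 3124 & 1342 & 3142 & 3412\\
     &      & 1324 & 2314 & 1423 & 2413 & 3412\\ \hline
\end{array}
\end{equation}
Counting the entries in each row, and then sorting the five permutations by
G-composition, one finds
\begin{equation}
\begin{split}
R_{22}&=2\Psi_{31}+2\Psi_{22}+5\Psi_{211}+2\Psi_{121}+2\Psi_{112}
        +5\Psi_{1111}\\
      &=2L_{31}+2L_{22}+L_{211},
\end{split}
\end{equation}
in agreement with the matrices of \cite[Section 7]{HNTT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
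\end{document}
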